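# A second look at the mirror

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zudilin proved that the Yukawa coupling $K(q)$ of the quintic threefold generates a differential field of transcendence degree 7 over $\mathbb C(q)$. We give a short elementary proof. Differentiation with respect to the logarithm at the conifold point, together with the shift of $\log q$ by $2\pi i$, produces ten independent solutions of the linearization of any differential equation for the prepotential. The argument allows arbitrary meromorphic functions of $\log q$ as coefficients. It also shows that the least order of an equation for the mirror map is 6.

&nbsp;

Finding an algebraic differential equation for a function is usually easier than proving that its order cannot be lowered. For modular functions the least order over $\mathbb C(q)$ is 3, by results of Mahler [Ma] and Nishioka [Ni]. For the Yukawa coupling of the quintic, Klemm, Lian, Roan and Yau [KLRY] found an equation of order 7, and Zudilin [Z, Theorem 4] proved that this order is the least possible over $\mathbb C(q)$.

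Zudilin's proof has three parts. Picard–Vessiot theory and the work of Beukers and Heckman [BH] give the transcendence degree of the field of periods. Explicit non-linear equations and an elimination show that the mirror map is algebraic over the differential field of $K$. Finally, the Ax theorem [A] serves to adjoin $q$; an alternative to this last step, due to Bertrand and reported in [Z], uses essential singularities. Movasati [Mo] and Zhang and Zhou [ZZ] later proved the algebraic independence of related systems of functions, again by means of the differential Galois group.

The proof below needs none of these three parts. It rests on the fact that a linear differential equation of order $n$ has at most $n$ independent solutions. Beyond basic algebra and function theory, we quote only the classical form of solutions at a regular singular point. The devices we combine are old, and their sources are indicated where they occur.

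## 1. The quintic equation

Let $\delta=z\,d/dz$ and consider the equation
$$
\bigl(\delta^4-5z(5\delta+1)(5\delta+2)(5\delta+3)(5\delta+4)\bigr)y=0. \tag{1}
$$
Its Frobenius basis $\mathbf f=(f_0,f_1,f_2,f_3)$ is defined, modulo $H^4$, by
$$
\begin{aligned}
\sum_{j=0}^3f_jH^j&\equiv z^H\sum_{l=0}^\infty z^l\,\frac{\prod_{k=1}^{5l}(5H+k)}{\prod_{k=1}^l(H+k)^5}\\
&\equiv z^H\bigl(1+(120+770H+575H^2-1150H^3)z+\cdots\bigr).
\end{aligned}\tag{2}
$$
In particular, $f_0=\sum_{l\ge0}(5l)!\,z^l/l!^5$. Put
$$
x=5^5z,\qquad \mathbf t=\mathbf f/f_0=(t_0,t_1,t_2,t_3),\qquad t=t_1,\qquad q=e^t=z+770z^2+\cdots .
$$
The inverse series $z(q)$ is the *mirror map*. As in [Z], the *Yukawa coupling* and the *prepotential* are
$$
K=\frac5{(1-x)f_0^2\,(\delta t)^3}=5+2875q+\cdots,\qquad F=\frac52(t\,t_2-t_3). \tag{3}
$$
By (2), $t_2$ and $t_3$ are polynomials in $t$ with coefficients holomorphic at $q=0$, and
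$$
t_2=\frac{t^2}2+575q+\cdots,\qquad t_3=\frac{t^3}6+575(t-2)q+\cdots, \tag{4}
$$
where the dots stand for multiples of $q^2$. Having infinitely many branches, $t$ is transcendental over the field of functions meromorphic at $z=0$ (equivalently, at $q=0$).

We regard all these functions as meromorphic along the interval $0<x<1$, with $\log z$ real there. Primes denote derivatives with respect to
$$
\frac d{dt}=q\frac d{dq}=\frac1{\delta t}\,\delta,
$$
and $k\langle y\rangle$ is the field generated over $k$ by $y,y',y'',\dots$. We use three fields:

- $\mathcal M$ consists of the functions $a(t)$ with $a$ meromorphic in the whole plane; it contains $\mathbb C(t,q)$;
- $\mathcal L$ is generated over $\mathbb C(z)$ by the $f_j$ and their $\delta$-derivatives;
- $\mathcal E$ is the compositum of $\mathcal M$ and $\mathcal L$.

Both $\mathcal L$ and $\mathcal E$ are stable under $\delta$ and $d/dt$.

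In Section 2 we collect the identities satisfied by $\mathbf t$. In Section 3 we construct derivations of $\mathcal E$, and in Section 4 we apply them to a hypothetical equation of small order. Vectors are rows, and all indices start from 0.

## 2. Symplectic formalism

Since $\prod_{k=1}^4(\delta+k/5)=\delta^2(\delta+1)^2+\frac25\delta(\delta+1)+\frac{24}{625}$, equation (1) can be written as
$$
\delta^2\bigl((1-x)\delta^2y\bigr)=\tfrac25\,\delta(x\,\delta y)+\tfrac{24}{625}\,xy .
$$
Hence the matrix $W$ with rows
$$
\mathbf f,\qquad\delta\mathbf f,\qquad(1-x)\delta^2\mathbf f,\qquad\delta\bigl((1-x)\delta^2\mathbf f\bigr)-\tfrac25x\,\delta\mathbf f
$$
satisfies
$$
\delta W=MW,\qquad
M=\begin{pmatrix}0&1&0&0\\0&0&\frac1{1-x}&0\\0&\frac25x&0&1\\\frac{24}{625}x&0&0&0\end{pmatrix}. \tag{5}
$$
Let $S$ be the value of $M$ at $x=0$, so that $(a_0,a_1,a_2,a_3)S=(0,a_0,a_1,a_2)$. Define the alternating form $\omega$ and its matrix $J$ by
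$$
\omega(\mathbf a,\mathbf b)=\mathbf aJ\mathbf b^{\mathsf T}=a_0b_3-a_1b_2+a_2b_1-a_3b_0 .
$$
The next lemma is the familiar special geometry of (1) (cf. [CDFLL]).

**Lemma 1.** *We have $W^{\mathsf T}JW=J$, $\ \omega(\mathbf t,\mathbf t')=0$, and $F'''=K$.*

*Proof.* The matrix $JM$ is symmetric, so $W^{\mathsf T}JW$ is constant. The matrix $JS$ is symmetric too, so $z^S$ preserves $J$. By (2), $W=z^S+O(z|\log z|^3)$ as $z\to0$, and therefore the constant is $J$.

Since $J^{-1}=-J$, we also have $WJW^{\mathsf T}=J$. Two entries of this identity read
$$
\omega(\mathbf f,\delta\mathbf f)=0,\qquad(1-x)\,\omega(\delta\mathbf f,\delta^2\mathbf f)=-1 .
$$
The first gives $\omega(\mathbf t,\mathbf t')=0$, that is, $t_3'=t\,t_2'-t_2$. Hence $F'=5t_2$. Differentiation gives $\omega(\mathbf t,\mathbf t'')=0$, so
$$
\omega(\delta\mathbf f,\delta^2\mathbf f)=f_0^2(\delta t)^3\,\omega(\mathbf t',\mathbf t'')=-f_0^2(\delta t)^3\,t_2''.
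$$
The second identity now says that $5t_2''=K$. ∎

**Lemma 2.** *The ten products $t_jt_k$, $0\le j\le k\le3$, are linearly independent over $\mathbb C$.*

*Proof.* Let $Q$ be a quadratic form with $Q(\mathbf t)=0$, and expand this identity in powers of $q$. The constant term gives $Q(1,t,t^2/2,t^3/6)=0$. The quadratic forms with this property make up a space of dimension $10-7=3$, with basis
$$
y_1^2-2y_0y_2,\qquad y_1y_2-3y_0y_3,\qquad 2y_2^2-3y_1y_3 .
$$
By (4), the coefficients of $q$ in their values at $\mathbf t$ are $575$ times $-2$, $\ 6-2t$, and $6t-t^2$. These polynomials are linearly independent, so $Q=0$. ∎

## 3. Logarithm as a derivation

Call a $\mathbb C$-linear derivation $X$ of $\mathcal E$ *admissible* if
$$
Xz=0,\qquad X\delta=\delta X,\qquad X\bigl(a(t)\bigr)=a'(t)\,Xt\quad\text{for all }a(t)\in\mathcal M .
$$
Linear combinations over $\mathbb C$ and commutators of admissible derivations are admissible. For the last condition, note that the term $a''(t)(Xt)(Yt)$ cancels in $[X,Y]\,a(t)$.

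We need the following classical fact [CL, Chapter 4, Theorem 4.1]. *If a matrix $B(u)$ is holomorphic at $u=0$ and no two eigenvalues of $B(0)$ differ by a positive integer, then the system $u\,dY/du=B(u)Y$ has a fundamental matrix $P(u)\,u^{B(0)}$, with $P$ holomorphic at $0$ and $P(0)=I$.*

**Lemma 3.** *There exist a vector $\mathbf e\in\mathbb C^4$ with $e_0\ne0$ and an admissible derivation $X$ such that $X\mathbf f=\omega(\mathbf f,\mathbf e)\,\mathbf e$.*

*Proof.* We take for $X$ the derivative with respect to $\log u$, where $u=1-x$.

In the variable $u$, system (5) has $B=-uM/(1-u)$. The only non-zero entry of $R=B(0)$ is $R_{12}=-1$. Thus $R^2=0$ and
$$
W=P(u)(I+R\log u)\,C,\qquad C\in GL_4(\mathbb C). \tag{6}
$$
The top row of $P(u)R$ vanishes at $u=0$, so
$$
\mathbf f=\mathbf a(u)+\mathbf b(u)\,w,\qquad w=u\log u,
$$
with $\mathbf a,\mathbf b$ holomorphic at $0$. Moreover $a_0(0)\ne0$, because $f_0\ge1$ on our interval. Therefore $t$, and with it every entire function of $t$, is a holomorphic function of $(u,w)$ near the origin of $\mathbb C^2$. It follows that every element of $\mathcal E$ has the form $\Phi(u,u\log u)$, where $\Phi$ is a meromorphic germ at the origin.

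The germ $\Phi$ is unique. Indeed, if $\Phi\neq0$ is holomorphic with lowest homogeneous part $\Phi_d$, then as $u\to+0$
$$
\Phi(u,u\log u)=u^d\bigl(\Phi_d(1,\log u)+o(1)\bigr)\ne0 .
$$

On the field of these germs put $X=u\,\partial/\partial w$. This derivation kills $u$, obeys the chain rule, and commutes with
$$
\frac d{du}=\frac\partial{\partial u}+\Bigl(1+\frac wu\Bigr)\frac\partial{\partial w},
$$
hence with $\delta$. Since $X\log u=1$, formula (6) gives $XW=WA$ with $A=C^{-1}RC$. So $X$ maps $\mathcal E$ into itself and is admissible.

Applying $X$ to $W^{\mathsf T}JW=J$, we see that $JA$ is symmetric. It has rank one, so $A=J\mathbf e^{\mathsf T}\mathbf e$ for some $\mathbf e\in\mathbb C^4$. This is the required formula for $X\mathbf f$.

If $e_0=0$, then $ub_0=Xf_0=0$, and $f_0$ is holomorphic at $x=1$. This is impossible: the series $f_0$ has radius of convergence $1$ in $x$, and (1) has no other singular point on $|x|=1$. ∎

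The passage from one vector to all vectors is a hands-on version of the Kazhdan–Margulis argument for Lefschetz pencils (see [D, §5]).

**Proposition 1.** *For every $\mathbf v\in\mathbb C^4$ there is an admissible derivation $X_{\mathbf v}$ such that $X_{\mathbf v}\mathbf f=\omega(\mathbf f,\mathbf v)\,\mathbf v$.*

*Proof.* The elements of $\mathcal E$ extend meromorphically to a left half-plane in the variable $t$. The shift $t\mapsto t+2\pi i$ defines an automorphism $T$ of $\mathcal E$ that fixes $z$ and commutes with $\delta$. By (2), $T\mathbf f=\mathbf fU$, where $U=e^{2\pi iS}$ preserves $\omega$.

If $X_{\mathbf v}$ exists, then $T^{-1}X_{\mathbf v}T$ is admissible and sends $\mathbf f$ to
$$
\omega(\mathbf fU^{-1},\mathbf v)\,\mathbf vU=\omega(\mathbf f,\mathbf vU)\,\mathbf vU .
$$
By Lemma 3, the proposition therefore holds for all the vectors $\mathbf eU^n$, $n\ge0$.

The number $\omega(\mathbf e,\mathbf eU^n)$ is a polynomial in $n$ with leading term $e_0^2(2\pi in)^3/6$. Choose $m\ge1$ so that it is non-zero for all $n\ge m$, and put
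$$
\mathbf v_j=\mathbf eU^{jm},\qquad X_j=X_{\mathbf v_j},\qquad j=0,1,2,3 .
$$
Then $\omega(\mathbf v_j,\mathbf v_k)\ne0$ for $j\ne k$. The $\mathbf v_j$ form a basis, since their span contains the vectors $\mathbf e(U^m-I)^k$, $0\le k\le3$, which form a triangular matrix with diagonal entries $(2\pi im)^ke_0$. Finally,
$$
[X_j,X_k]\,\mathbf f=\omega(\mathbf v_j,\mathbf v_k)\bigl(\omega(\mathbf f,\mathbf v_j)\,\mathbf v_k+\omega(\mathbf f,\mathbf v_k)\,\mathbf v_j\bigr).
$$
So for $\mathbf v=\sum c_j\mathbf v_j$ we may take
$$
X_{\mathbf v}=\sum_jc_j^2X_j+\sum_{j<k}\frac{c_jc_k}{\omega(\mathbf v_j,\mathbf v_k)}\,[X_j,X_k].\qquad∎
$$

## 4. Transcendence of the Yukawa coupling

To an admissible derivation $X$ we attach the derivation
$$
\widetilde X=X-(Xt)\frac d{dt}.
$$
In Lie's theory this is the evolutionary form of a vector field. The next lemma uses the standard principle that symmetries of an equation give solutions of its linearization (see [O, Chapter 5]).

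**Lemma 4.** *Let $y\in\mathcal E$. If the functions $\widetilde Xy$, for admissible $X$, span a space of dimension at least $n$ over $\mathbb C$, then $y,y',\dots,y^{(n-1)}$ are algebraically independent over $\mathcal M$.*

*Proof.* By admissibility, $\widetilde X$ kills $\mathcal M$. It also commutes with $d/dt=(\delta t)^{-1}\delta$, because
$$
\Bigl[X,\frac d{dt}\Bigr]=-(Xt)'\frac d{dt}=\Bigl[(Xt)\frac d{dt},\frac d{dt}\Bigr].
$$
Suppose that $G(y,\dots,y^{(n-1)})=0$, where $G\in\mathcal M[Y_0,\dots,Y_{n-1}]$ is non-zero and of least total degree. Applying $\widetilde X$, we get
$$
\sum_{k=0}^{n-1}\frac{\partial G}{\partial Y_k}\bigl(y,\dots,y^{(n-1)}\bigr)\cdot(\widetilde Xy)^{(k)}=0 .
$$
The coefficients do not depend on $X$, and by minimality they do not all vanish. We have obtained a linear differential equation of order less than $n$ with $n$ independent solutions, a contradiction. ∎

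**Theorem 1.** *The functions $F,F',\dots,F^{(9)}$ are algebraically independent over $\mathcal M$.*

*Proof.* Since $\widetilde X\mathbf t=(0,0,\widetilde Xt_2,\widetilde Xt_3)$, definition (3) gives $\widetilde XF=-\frac52\,\omega(\mathbf t,\widetilde X\mathbf t)$. The vector $\widetilde X\mathbf t$ differs from $f_0^{-1}X\mathbf f$ by a combination of $\mathbf t$ and $\mathbf t'$, and both are $\omega$-orthogonal to $\mathbf t$ by Lemma 1. Hence
$$
\widetilde X_{\mathbf v}F=-\tfrac52\,\omega(\mathbf t,\mathbf v)^2\qquad\text{for all }\mathbf v\in\mathbb C^4 .
$$
Squares of linear forms span all quadratic forms. By Lemma 2, these functions therefore span a space of dimension 10, and Lemma 4 applies. ∎

Zudilin's theorem now follows. The count giving the upper bound is the one that underlies Movasati's seven functions [Mo].

**Theorem 2.** *Let $k$ be any subfield of $\mathcal M$ that contains $\mathbb C$, for example $k=\mathbb C(q)$. Then the transcendence degree of $k\langle K\rangle$ over $k$ is $7$. The Yukawa coupling satisfies an algebraic differential equation of order $7$ with constant coefficients, and none of smaller order with coefficients in $\mathcal M$.*

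*Proof.* Since $K=F'''$, Theorem 1 shows that $K,K',\dots,K^{(6)}$ are algebraically independent over $\mathcal M$. It remains to show that $\mathbb C\langle K\rangle$ has transcendence degree at most 7 over $\mathbb C$.

Let $\mathcal L_0$ be generated over $\mathbb C$ by $z$ and the eight entries of the first two columns of $W$. This field is $\delta$-stable by (5) and contains $t$, so it is $d/dt$-stable. The two columns are $\omega$-orthogonal by Lemma 1, hence $\operatorname{tr\,deg}_{\mathbb C}\mathcal L_0\le8$.

Let $\mathcal L_1\subset\mathcal L_0$ be the subfield of functions meromorphic at $z=0$. It contains $z$, $K$ and all their $t$-derivatives. As $t\in\mathcal L_0$ is transcendental over $\mathcal L_1$, we obtain
$$
\operatorname{tr\,deg}_{\mathbb C}\mathcal L_1\le7.\qquad∎ \tag{7}
$$

**Remark 1.** The accompanying results of [Z, Proposition 5, Theorems 2 and 3] follow as well. By (7) and Theorem 2, the mirror map is algebraic over $\mathbb C\langle K\rangle$. Since $W$ lies in the ten-dimensional group $Sp_4$, we have $\operatorname{tr\,deg}_{\mathbb C}\mathcal L\le11$. By Theorem 1, the eleven elements $t,F,\dots,F^{(9)}$ of $\mathcal L$ are algebraically independent over $\mathbb C(q)$. So $\mathcal L$ is algebraic over $\mathbb C(t)\langle F\rangle$, and $\mathbb C(t,q)\langle F\rangle$ has transcendence degree 12 over $\mathbb C$.

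The last remark of [Z] leaves open whether, conversely, $K$ is algebraic over $\mathbb C(q)\langle z\rangle$. The same derivations show that it is not.

**Theorem 3.** *For $k$ as in Theorem 2, the field $k\langle z\rangle$ has transcendence degree $6$ over $k$, and $K$ is transcendental over it.*

*Proof.* We have $\widetilde X_{\mathbf v}z=-z'\,X_{\mathbf v}t$ and
$$
X_{\mathbf v}t=(v_3-v_2t+v_1t_2-v_0t_3)(v_1-v_0t).
$$
As $\mathbf v$ varies, these products span the same space as
$$
1,\quad t,\quad t^2,\quad t_2,\quad t\,t_2+t_3,\quad t\,t_3,
$$
which has dimension 6 by Lemma 2. By Lemma 4, $z,z',\dots,z^{(5)}$ are algebraically independent over $\mathcal M$.

The matrices $J\mathbf v^{\mathsf T}\mathbf v$ span all $A$ with $JA$ symmetric, including $\operatorname{diag}(1,1,-1,-1)$. So some admissible $X$ satisfies $X\mathbf f=(f_0,f_1,-f_2,-f_3)$. Here $Xt=0$, hence $X=\widetilde X$ kills $\mathcal M\langle z\rangle$, whereas $XK=-2K\neq0$ by (3). Therefore $K$ is transcendental over $\mathcal M\langle z\rangle$. Together with (7), this gives $\operatorname{tr\,deg}_{\mathbb C}\mathbb C\langle z\rangle\le6$. ∎

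**Remark 2.** In [KLRY], equations of order 7 are given for both the Yukawa coupling and the mirror map. By Theorems 2 and 3, the first has the least possible order, while the order of the second can be lowered by exactly one.
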